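\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\lg@}{}
\newcommand{\lsg}{\lesssim_\gamma}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\divh}{div_h}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Viscosity-Independent Ekman Friction Under Transport Noise}
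\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 3D rotating Navier-Stokes equation between two no-slip plates, driven by a transport-stretching noise whose vertical variance is comparable to the Rossby number. The vertical viscosity may be arbitrarily small in comparison. For well-prepared data of any size, we prove that Leray martingale solutions converge in $L^2_\omega L^\infty_tL^2_x$ to the solution of a 2D stochastic Navier-Stokes or Euler equation with an explicit Ekman friction. The friction is generated by the noise and survives when the viscosity is negligible. The vertical viscous dissipation then has a positive limit, which is the same however fast the viscosity vanishes. The proof rests on a Hardy inequality produced by the noise and on a stochastic boundary layer built from Brownian hitting times.
\end{abstract}

\tableofcontents

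\section{Introduction}

We ask whether transport noise alone can produce the Ekman friction of a rapidly rotating fluid. On $\OO=\T^2\times(0,1)$, with horizontal variable $x$ and vertical variable $z$, consider
\begin{equation}\label{eq:u}
du+\PP\Big[(u\cdot\nabla)u-\eta\Delta_hu-\nu\partial_z^2u+\frac{e_3\wedge u}{\eps}\Big]dt+\sum_{i}\PP\big(\GG_i^h+\mu\GG_i^z\big)u\circ dW^i=0,\qquad u|_{\partial\OO}=0 .
\end{equation}
Here $\eta,\nu>0$ are the horizontal and vertical viscosities, $\eps$ is the Rossby number and $\mu$ is the amplitude of the vertical noise. The projector $\PP$ maps onto divergence-free fields with zero normal trace and zero total momentum. The $W^i$ are independent Brownian motions. The noise is built from smooth divergence-free fields $\xi_i=(\xi_i^h,\sigma_i):\T^2\to\R^2\times\R$ through
\[
\GG_i^hu=\sum_{j=1}^2\big(\xi_i^j\partial_ju+u^j\nabla\xi_i^j\big),\qquad \GG_i^zu=\sigma_i\partial_zu+u^3\nabla\sigma_i ,
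\]
and we assume that $|\sigma|^2:=\sum_i\sigma_i^2$ does not vanish.

Let $\eps\to0$ with
\begin{equation}\label{eq:scaling}
\frac{\mu^2}{\eps}\to\kappa\in(0,\infty),\qquad \frac\nu\eps\to\beta\in[0,\infty),\qquad \eta\to\bar\eta\in[0,1],\qquad \eps^{c_*}\le\eta\le1,
\end{equation}
where $c_*>0$ is a small absolute constant. We prove that $u$ converges to the solution $w:\T^2\to\R^2$ of
\begin{equation}\label{eq:w}
dw+\PP\Big[(w\cdot\nabla)w-\bar\eta\Delta_hw+\sqrt{2\beta+\kappa|\sigma|^2}\,(w+e_3\wedge w)\Big]dt+\sum_i\PP\GG_i^hw\circ dW^i=0,
\end{equation}
and that
\begin{equation}\label{eq:anomaly}
\nu\,\E\int_0^t\!\!\int_\OO|\partial_zu|^2\longrightarrow\E\int_0^t\!\!\int_{\T^2}\sqrt{2\beta+\kappa|\sigma|^2}\,|w|^2 .
\end{equation}
The precise statement is Theorem \ref{thm:main}. Its main point is that \emph{no lower bound is imposed on $\nu$}; one may take $\nu=e^{-1/\eps}$. When $\beta=0$ the friction coefficient is $\sqrt\kappa\,|\sigma|$, and \eqref{eq:anomaly} is an anomalous dissipation law with an explicit rate.

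\subsection{Deterministic Theory}

Without noise the limit was established by Grenier and Masmoudi \cite{GM}; see also \cite{Mas,CDGG}. The flow adjusts to the plates in layers of thickness $\sqrt{\eps\nu}$, and the flux carried by these layers damps the interior at the rate $\sqrt{2\beta}$. If $\nu=o(\eps)$ there is no damping. Molecular viscosity is far too small to explain the friction observed in the ocean and atmosphere, so since Ekman \cite{Ek} the coefficient $\nu$ has been read as an eddy viscosity that stands in for unresolved vertical motion. That substitution is a modelling hypothesis. We prove that it gives the correct limit when the unresolved motion is represented by the noise in \eqref{eq:u}, with eddy viscosity $\frac12\mu^2|\sigma|^2$.

Wall dissipation that persists at zero viscosity is known for steady suction of order one \cite{DSW,TW}. Our mechanism is related to suction, but the normal velocity here has mean zero and vanishing amplitude. Boundary-driven anomalous dissipation of energy or enstrophy for a 2D hydrostatic model was recently obtained in \cite{BBT}.

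\subsection{Structure of the Noise}

The noise is Holm's stochastic advection by Lie transport \cite{Holm}, in the anisotropic form introduced for this problem by Goodair and Sobczak \cite{GS}. Theirs is the closest earlier result. They take $\eta=1$ and $\mu=\nu^\alpha$, with $\alpha>\frac12$, or with $\alpha=\frac12$ and $\beta=0$. The vertical noise then leaves no trace in the limit. They leave open the case $\alpha=\frac12$, $\beta>0$, and point out that a theory of boundary layers under transport noise is missing. The non-rotating result of \cite{G} also stops at $\alpha=\frac12$, and it is noted there that the method fails for smaller $\alpha$.

The scaling \eqref{eq:scaling} contains the whole supercritical range $0<\alpha<\frac12$, with $\eps\asymp\nu^{2\alpha}$. It contains the critical case too, with $\kappa=\beta$. There the coefficient in \eqref{eq:w} is the one anticipated in \cite{GS}. It is accompanied by a skew term, which is a gradient when $|\sigma|$ is constant.

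As in \cite{GS}, the fields $\xi_i$ cross the plates, and this is essential for our result. Our projector differs from theirs in one respect. They remove the horizontal mean at every height, whereas we remove only the total mean, as for a channel flow with zero net flux. The constraint force is then a true pressure gradient. The two projectors agree on 2D fields.

The origin of the friction is seen by setting $\nu=0$. The noise sweeps fluid into and out of a plate. A parcel that left the plate at rest a time $\eps\theta$ ago has since performed an inertial oscillation, so in complex notation its velocity is $(1-e^{-\ii\theta})w$. At height $\eps Z$, the age $\theta$ is the time a Brownian motion takes to reach $Z$. Hence $\E e^{-\ii\theta}=e^{-Z\sqrt{\ii/a}}$ with $a=\mu^2|\sigma|^2/2\eps$, which is the Ekman spiral. Individual realisations look nothing like this spiral: $e^{-\ii\theta}$ is a jump function of $Z$ with modulus one.

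\subsection{Aspects of the Proof}

Eddy viscosity is often derived from transport noise by sending the correlation length to zero, so that the martingale term disappears \cite{Gal}; see \cite{HPZZ} for anomalous dissipation caused by random advection on the torus. Here the $\xi_i$ are fixed and the martingale is of leading order in the layer. Moreover, the It\^o corrector cancels in the energy balance. The only vertical derivative under control is $\sqrt\nu\,\partial_zu$, and it cannot absorb terms of size $\mu\partial_zu$. The proof has three main parts.

\emph{A Hardy inequality from the noise} (Proposition \ref{prop:hardy}). The energy near the plates, measured with a convex weight, acquires a large positive It\^o drift. As this energy is bounded, it must be small most of the time. We eliminate the pressure by a Helmholtz projection with a degenerate weight, of the kind familiar from the lake equations \cite{BM}. We control the cubic energy flux by applying It\^o's formula to the square root of the localised energy.

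\emph{A stochastic boundary layer} (Proposition \ref{prop:layer}). We damp the profile above in the age and in $Z$, at rates chosen so that the two leading errors cancel. We then mollify it at a scale $o(Z)$. The remaining errors are commutators in the spirit of \cite{DL}, and they are estimated through the running maximum of Brownian motion. Characteristics for stochastic Dirichlet problems are studied in \cite{GG,NO}, and the limited boundary regularity of such problems in \cite{Led}.

\emph{Relative energy and averaging} (Subsection \ref{sec:proof}). Following \cite{GM,GS}, we compare $u$ with a corrected limit flow. The Ekman pumping is now a rapidly fluctuating random process, which we average against the inertial waves. Averaging of random pumping, caused there by a surface stress, appears in \cite{Dal}.

\section{Preliminaries}

Subsection \ref{sec:fa} fixes notation and constructs two operators that deal with the pressure. Subsections \ref{sec:stoch} and \ref{sec:noise} collect stochastic tools and identities for the noise. Subsection \ref{sec:layer} builds the boundary layer.

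Throughout, $T>0$ is fixed, \eqref{eq:scaling} holds along a sequence of parameters with $\eps$ small, and
\begin{equation}\label{eq:xi}
\sum_i\|\xi_i\|_{C^m}^2<\infty\quad\text{for every }m,\qquad \min_{\T^2}|\sigma|^2>0 .
\end{equation}
We put $c_i=\|\xi_i\|_{C^5}$ and
\[
a(x)=\eps^{-1}\big(\nu+\tfrac12\mu^2|\sigma(x)|^2\big),\qquad \bar a=\beta+\tfrac12\kappa|\sigma|^2 .
\]
Thus $a\asymp1$, $\mu^2\asymp\eps$ and $\nu\lesssim\eps$. Implicit constants may depend on $T$, $(\xi_i)$, $\kappa$, $\beta$ and a bound for the initial energy. They do not depend on $\eps$, $\nu$ or $\eta$.

\subsection{Functional Analytic Preliminaries}\label{sec:fa}

Let $\T^2=\R^2/\mathbb Z^2$, $d=d(z)=\min(z,1-z)$, $Z=d/\eps$ and $\OO_r=\{d<r\}$. We write $\inner\cdot\cdot$ and $\|\cdot\|$ for the real $L^2$ product and norm, and
\[
\|f\|_1^2=\|f\|^2+\|\nabla^hf\|^2 .
\]
This norm contains no vertical derivative. Horizontal Fourier coefficients are written $f_k(z)$, $k\in2\pi\mathbb Z^2$, and $\langle k\rangle=1+|k|$. Let $H$ be the orthogonal complement in $L^2(\OO;\R^3)$ of
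\[
H^\perp=\{\nabla\phi+c:\phi\in H^1(\OO),\ c\in\R^3\}.
\]
Then $\PP$ is the projection onto $H$. Put $\PP^\perp=I-\PP$ and $V=H\cap H^1_0$. Let $H_h\subset H$ consist of the horizontal fields independent of $z$. On horizontal fields independent of $z$, $\PP$ is the 2D Leray projector onto mean-zero fields. Also $e_3\wedge H_h\subset H^\perp$.

For $y\in V$ and $f\in H^1$ we have
\begin{equation}\label{eq:elem}
\|y^3(z)\|_{L^2_x}\lesssim\sqrt d\,\|y\|_1,\quad \|y^3\|_{H^1}\lesssim\|y\|_1,\quad \|f\|_{L^2_zL^4_x}^2\lesssim\|f\|\|f\|_1,\quad \|f\|_{L^\infty_zL^4_x}\lesssim\|f\|_{H^1}.
\end{equation}
The first two bounds follow from $\partial_zy^3=-\divh y^h$. The third is Ladyzhenskaya's inequality at each height, and the fourth is the trace theorem with $H^{1/2}(\T^2)\subset L^4$. Integrating the horizontal part by parts, and using $y^3\in L^\infty_zL^4_x$ for the vertical part, we deduce for $v\in H^1$ that
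\begin{equation}\label{eq:tri}
|\inner{(y\cdot\nabla)f}{v}|\lesssim\|f\|_{H^1}(\|y\|+\|v\|)^{1/2}(\|y\|_1+\|v\|_1)^{3/2}.
\end{equation}

The first operator localises the energy. For $0<r\le\frac14$ set
\[
\psi(z)=\frac{\cosh((z-\frac12)/r)}{\cosh(1/2r)},\qquad \chi=1-\psi .
\]
Then $\psi\asymp e^{-d/r}$, $\psi''=\psi/r^2$, $|\psi'|\le\psi/r$ and $\chi\asymp\min(1,d/r)$. For $u\in H$, let $g$ be the orthogonal projection of $u$, in $L^2(\chi\,dx\,dz)$, onto the closure of $H^\perp$. Put $\mathcal Xu=\chi(u-g)$. Then $\mathcal X$ is a symmetric operator on $H$ that commutes with horizontal translations, $0\le\mathcal X\le I$, and
\begin{equation}\label{eq:inf}
\inner u{\mathcal Xu}=\inf_{g'\in H^\perp}\int_\OO\chi|u-g'|^2 .
\end{equation}

\begin{lemma}\label{lem:g}
Let $u\in V$, $A=\|\sqrt\psi\,u\|$ and $A_k=\|\sqrt\psi\,u_k\|_{L^2_z}$. Uniformly in $r$,
\begin{equation}\label{eq:gk}
\|g_k\|_{L^2_z}\lesssim\min(1,r\langle k\rangle)^{1/2}A_k,\qquad \|\partial_zg_k\|_{L^2_z}\lesssim|k|A_k .
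\end{equation}
Consequently $\mathcal X$ is bounded on $V$ and, for $0\le\delta\le\frac12$,
\begin{gather}
\|g\|\lesssim A,\qquad\|g\|_{H^1}\lesssim\|u\|_1,\qquad\|g\|^2_{L^\infty_zL^2_x}\lesssim A\|u\|_1,\label{eq:g1}\\
\|\chi g\|_{H^1}\lesssim A/r\lesssim\|\partial_zu\|,\qquad\|\chi g\|_{L^\infty_zH^\delta_x}\lesssim r^{-1/2-\delta}A.\label{eq:g2}
\end{gather}
\end{lemma}

\begin{proof}
For $k=0$ we have $u_k^3=0$ and $\int u_k=0$. So $g_k$ is the constant $-\int\psi u_k/\int\chi$, and \eqref{eq:gk} holds.

For $k\neq0$ we have $g_k=(\ii k\phi,\phi')$, where
\[
(\chi\phi')'=|k|^2\chi\phi+\chi'u_k^3,\qquad \chi\phi'=0\text{ at }z=0,1 .
\]
Integrate from either endpoint and use $u^3_k=O(d)$. This shows first that $\phi'$ and $\phi$ are bounded, and then that $\phi'=O(d)$. With $m=\chi'/\chi$ the equation reads $\phi''-|k|^2\phi+m\phi'=mu_k^3$, so $\phi''$ is bounded. Multiplying by $\bar\phi''$ gives
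\[
\|\phi''\|^2+|k|^2\|\phi'\|^2-\tfrac12\int m'|\phi'|^2=\operatorname{Re}\int mu_k^3\bar\phi'' .
\]
Since $\chi$ is concave, $m'\le0$. Hence $\|g_k'\|\le\|mu_k^3\|$. Now $|m|\lesssim\sqrt\psi/d$. For $z\le\frac12$, monotonicity of $\psi$ gives
\begin{equation}\label{eq:u3}
\sqrt{\psi(z)}\,|u^3_k(z)|\le|k|\int_0^z\sqrt\psi\,|u_k|,
\end{equation}
and the upper half is symmetric. Hardy's inequality yields the second bound in \eqref{eq:gk}.

Next, $\|\sqrt\chi g_k\|^2=-\int\chi'u^3_k\bar\phi$. By \eqref{eq:u3}, $\|\chi'u_k^3\|_{L^1}\lesssim|k|\sqrt rA_k$, and clearly $\|\chi'u_k^3\|\le A_k/r$. Also $\|\phi\|_{L^\infty}\lesssim|k|^{-1/2}\|g_k\|$ and $\|\phi\|\le|k|^{-1}\|g_k\|$. Therefore
\[
\|\sqrt\chi g_k\|^2\lesssim\min\big((r|k|)^{1/2},(r|k|)^{-1}\big)A_k\|g_k\| .
\]
For $\varrho\le r$, comparing $g_k$ on $\{d<\varrho\}$ and on $\{\varrho<d<2\varrho\}$ gives
\[
\|g_k\|^2\lesssim(r/\varrho)\|\sqrt\chi g_k\|^2+\varrho^2\|g_k'\|^2 .
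\]
The choice $\varrho=\min(r,1/|k|)$ proves the first bound in \eqref{eq:gk}. Summing over $k$ and using the trace inequality gives \eqref{eq:g1}.

The field $\chi g\in H^1_0$ has divergence $\chi'u^3$ and curl $\chi'e_3\wedge g$. Hence $\|\nabla(\chi g)\|\lesssim A/r$. Further, $A^2\le\|\partial_zu\|^2\int d\,\psi\lesssim r^2\|\partial_zu\|^2$. Finally,
$\|\chi g\|_{L^\infty_zH^\delta_x}^2\lesssim\|\chi g\|_{L^2_zH_x^{2\delta}}\|\partial_z(\chi g)\|\lesssim r^{-2\delta-1}A^2$ by interpolation.
\end{proof}

The second operator makes a horizontal field divergence-free without changing its trace. Fix $\vartheta\in C_c^\infty([0,1))$ with $\vartheta(0)=0$ and $\vartheta'(0)=1$.

\begin{lemma}\label{lem:R}
There is a bounded operator $\RR:L^2(\OO;\R^2)\to H$ such that, with $\CC=\RR-\PP^\perp$, we have $\CC f\in H^1_0$ and $\RR^*v\in H^1_0$ whenever $\|f\|_1,\|v\|_1<\infty$. Moreover
\begin{gather}
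\|\RR f\|_{H^1}+\|\PP^\perp f\|_{H^1}\lesssim\|f\|_1,\qquad\|\RR^*v\|_{H^1}\lesssim\|v\|_1,\label{eq:R1}\\
|\inner{\RR f}v|\lesssim\|v\|_1\int_0^1\sqrt d\,\|f(z)\|_{L^2_x}dz,\label{eq:R2}\\
|\inner{\partial_z^j\RR\partial_z^lf}v|\lesssim\min\big(\|f\|_1\|v\|,\|f\|\|v\|_1\big)\qquad(j+l=1).\label{eq:R3}
\end{gather}
If $f\in H^1$ and $v\in H^1_0$, then also
\begin{equation}\label{eq:R4}
|\inner{\partial_z^j\RR\partial_z^lf}v|\lesssim\int_0^1d^{-3/2}\|f(z)\|_{H^1_x}\|v\|_{L^2(\OO_{d(z)})}dz\qquad(j+l=2).
\end{equation}
\end{lemma}

\begin{proof}
For $k\ne0$, $(\PP^\perp f)_k=(\ii k\phi,\phi')$, where $\phi''-|k|^2\phi=\ii k\cdot f_k$ with Neumann conditions. For $k=0$ it is the constant $\int f$. This gives the bound on $\PP^\perp f$. It also shows that the horizontal traces at $z=0$ and $z=1$ are $\int T_k(z')f_k(z')dz'$ and $\int T_k(1-z')f_k(z')dz'$, where
\[
T_k(z')=\frac{k\otimes k}{|k|}\,\frac{\cosh(|k|(1-z'))}{\sinh|k|},\qquad T_0=I .
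\]
With $\varrho=z'(1-z')$, define $\RR f=(\partial_z\mathcal A,-\divh\mathcal A)$ by
\[
\mathcal A_k(z)=\int_0^1\varrho\Big[\vartheta\Big(\frac z\varrho\Big)T_k(z')-\vartheta\Big(\frac{1-z}\varrho\Big)T_k(1-z')\Big]f_k(z')\,dz' .
\]
For $f\in C_c^\infty(\OO)$, the field $\RR f$ lies in $H$ and has the same trace as $\PP^\perp f$. The kernel of $\RR$ satisfies
\[
|\partial_z^j\partial_{z'}^lR_k(z,z')|\lesssim\langle k\rangle\,d(z')^{-j-l}e^{-|k|d(z')/2}\,\mathbf 1_{\{d(z)\le d(z')\}},\qquad j+l\le2 .
\]
By Hardy's inequality, the kernel $d(z')^{-1}\mathbf 1_{\{d(z)\le d(z')\}}$ is bounded on $L^2(0,1)$. Together with $\langle k\rangle e^{-|k|d/2}\lesssim1/d$, this gives the $L^2$ bound, \eqref{eq:R1} and \eqref{eq:R3}. The statements about traces follow by density. Cauchy-Schwarz in $k$ and $z$ gives \eqref{eq:R2}, and gives \eqref{eq:R4} when $v$ vanishes near the plates. The left side of \eqref{eq:R4} is continuous in $v\in H^1_0$, so multiplying $v$ by cutoffs in $z$ completes the proof.
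\end{proof}

From now on, horizontal vectors in physical space are identified with complex numbers, so that $e_3\wedge f=\ii f$. The friction in \eqref{eq:w} is $Kw$ with $K=\sqrt{2\bar a}\,(1+\ii)$.

\subsection{Stochastic Preliminaries}\label{sec:stoch}

For an It\^o process we write $dy=\dot y\,dt+\sum_iy_i\,dW^i$. We use It\^o's formula in a Gelfand triple \cite[Theorem 4.2.5]{LR} and the following two known results.

\begin{lemma}[{\cite[Section 3]{AV}}]\label{lem:AV}
Let $V\subset H\subset V^*$ be a triple of Hilbert spaces. Let $\mathsf A:V\to V^*$ and $\mathsf G:V\to\ell^2(H)$ be bounded and linear, with $2\inner{\mathsf Av}v-\|\mathsf Gv\|^2\ge c\|v\|_V^2-C\|v\|_H^2$ for some $c>0$. Let $\mathsf B:[H,V]_{1/2}\times[H,V]_{1/2}\to V^*$ be bounded and bilinear, with $\inner{\mathsf B(v,v)}v=0$. Then
$dv+(\mathsf Av+\mathsf B(v,v))dt=\mathsf Gv\,dW$
has a unique solution in $C([0,T];H)\cap L^2(0,T;V)$ for each datum in $H$. In this space the solution depends continuously, in probability, on the datum.
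\end{lemma}

\begin{lemma}[\cite{Sch}]\label{lem:gron}
Let $\phi,\mathcal H\ge0$ be continuous and adapted, and let $m$ be a continuous local martingale with $m_0=0$. Let $\Xi\ge0$ be progressively measurable with $\int_0^T\Xi\le L$. If $\phi_t\le\int_0^t\Xi\phi+m_t+\mathcal H_t$, then $\E\sup_t\phi_t^{1/2}\le C_L(\E\sup_t\mathcal H_t)^{1/2}$.
\end{lemma}

We also recall \cite[Section 2.8]{KS} that the maximum $S$ of a standard Brownian motion on $[0,s]$ is attained at an almost surely unique time $s^*$, and that
\begin{equation}\label{eq:argmax}
\mathbb P(S\in dm,\ s^*\in d\varsigma)=\frac{m\,e^{-m^2/2\varsigma}}{\pi\varsigma^{3/2}(s-\varsigma)^{1/2}}\,dm\,d\varsigma .
\end{equation}

\subsection{Transport-Stretching Noise}\label{sec:noise}

Put $\tilde\xi_i=(\xi_i^h,\mu\sigma_i)$ and $\mathcal S_if=\sum_jf^j\nabla\tilde\xi_i^j$. Define
\[
\GG_i=\GG_i^h+\mu\GG_i^z=\tilde\xi_i\cdot\nabla+\mathcal S_i,\qquad \GG_i^*=-\tilde\xi_i\cdot\nabla+\mathcal S_i^T,\qquad\Sigma_i=\GG_i+\GG_i^* .
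\]
Thus $\Sigma_i$ is multiplication by a symmetric matrix. We have $\inner{\GG_if}v=\inner f{\GG_i^*v}$ for $f,v\in H^1$ if one of them has zero trace. We also write $\GG_i=\mu\sigma_i\partial_z+L_i$. The operator $L_i$ commutes with $\partial_z$, and $\|L_if\|+\|L_i^*f\|\lesssim c_i\|f\|_1$. For a symmetric matrix field $\mathsf M$ and $f\in H^1$, with $\underline n$ the outward normal,
\begin{equation}\label{eq:ibp}
\inner{\GG_if}{\mathsf Mf}=\inner{\mathcal S_if}{\mathsf Mf}-\tfrac12\inner f{(\tilde\xi_i\cdot\nabla\mathsf M)f}+\tfrac12\int_{\partial\OO}(\tilde\xi_i\cdot\underline n)\,f\cdot\mathsf Mf .
\end{equation}

\begin{lemma}\label{lem:noise}
We have $\GG_i(H^1\cap H^\perp)\subset H^\perp$ and $\GG_i^*V\subset H$. For $v\in V$, $\PP\GG_iv=\PP\Sigma_iv-\GG_i^*v$, and
\[
\mathcal Q(v):=\sum_i\big(\inner{\GG_iv}{\GG_i^*v}+\|\PP\GG_iv\|^2\big)=\sum_i\Big(\inner{\mathcal S_iv}{\Sigma_iv}-\tfrac12\inner v{(\tilde\xi_i\cdot\nabla\Sigma_i)v}-\|\PP^\perp\Sigma_iv\|^2\Big).
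\]
In particular $\mathcal Q$ is a bounded quadratic form on $L^2$ that depends continuously on $\mu$.
\end{lemma}

\begin{proof}
If $g$ is curl-free then $\GG_ig=\nabla(\tilde\xi_i\cdot g)$. This gives the first inclusion, and the second follows by duality. Hence $\PP\GG_iv=\PP\Sigma_iv-\GG_i^*v$ and $\PP^\perp\GG_iv=\PP^\perp\Sigma_iv$. The $i$th term of $\mathcal Q$ is therefore $\inner{\GG_iv}{\Sigma_iv}-\|\PP^\perp\Sigma_iv\|^2$, and we apply \eqref{eq:ibp}.
\end{proof}

\subsection{Boundary Layer Corrector}\label{sec:layer}

Let $\gamma=\eps^{c_0}$ and $\Lambda=\OO_{\eps/\gamma}$. We write $f\lsg f'$ when $f\lesssim\gamma^{-C}f'$ for an absolute constant $C$ that does not depend on $c_0$. Only finitely many such exponents occur in the paper. We fix $c_0\in(0,\frac1{200}]$ so small that $\gamma^{-C}\le\eps^{-1/200}$ for all of them, and set
\begin{equation}\label{eq:consts}
\delta=c_0/2,\qquad c_*=c_0/8 .
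\end{equation}

\begin{proposition}\label{prop:layer}
There are complex random fields $b,p,q$ on $[0,T]\times\OO$, adapted to $W$ and supported in $\bar\Lambda$, with $|b|\le1$, $1+b\in L^2(\Omega\times[0,T];H^1_0)$ and $p,\,d(z)q\in L^2(\Omega\times[0,T]\times\OO)$. They satisfy
\begin{equation}\label{eq:b}
db=\Big[\eps a\big(\partial_z^2b-2\partial_zp+q\big)-\frac{\ii b}\eps\Big]dt-\mu\sum_i\sigma_i(\partial_zb-p)\,dW^i
\end{equation}
at each interior point and in $H^{-1}$. The following hold uniformly in $t$.
\begin{enumerate}
\item[(a)] $\E|1+b|^2\lesssim Z$ and $\eps\,\E\|p\|^2\lesssim\gamma^{1/2}$.
\item[(b)] $|q|\lesssim1$ on $\{Z>1\}$. For $R\le1$, the quantity $q_R=\eps^{3/2}R^{1/2}\|q\|_{L^2(R/2<Z<R)}$ satisfies $q_R\lesssim\gamma R^{-7/8}$ almost surely, and $\E q_R^2\lesssim\gamma^2R^{-3/4}$.
\item[(c)] $\mathcal Z:=\|\sqrt d\,\partial_zb\|_{L^2_zL^4_x}$ satisfies $\E\mathcal Z^{9/2}\lsg1$.
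\item[(d)] $\E\|b(z)\|_{H^1_x}^2\lsg Z^{-1/4}$ and $\E\|b\|_1^4\lsg\eps^2$.
\item[(e)] The fluxes $F^-=-\eps^{-1}\int_0^{1/2}b\,dz$ and $F^+=-\eps^{-1}\int_{1/2}^1b\,dz$ satisfy $|F^\pm|\lesssim\gamma^{-1/2}$. They have a common mean $\bar F(x)$, independent of $t$, and
\[
|\bar F-\sqrt a\,e^{-\ii\pi/4}|\lesssim\gamma^{1/2},\qquad|\operatorname{Cov}(F^\pm_t(x),F^\pm_{t'}(x))|\lesssim\gamma^{-1}e^{-\gamma|t-t'|/\eps}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We work at the lower plate. For the upper plate, replace $z$ by $1-z$ and change the signs of $\sigma_i$ and $p$.

\emph{Step 1: an exact profile.} Extend the $W^i$ independently to negative times, and take a further independent two-sided Brownian motion $\tilde W$. Let $\tilde\E$ integrate out these added variables. For fixed $t$ and $s\ge0$ put
\[
X_s(x)=\frac\mu\eps\sum_i\sigma_i(x)(W^i_t-W^i_{t-\eps s})+\frac{\sqrt{2\nu}}\eps(\tilde W_t-\tilde W_{t-\eps s}),\qquad S_s=\max_{[0,s]}X .
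\]
For each $x$, $X$ is a Brownian motion of variance $2a(x)$. Let $\theta_Z$ be its hitting time of $Z$. With $\lambda=\gamma+\ii$, define
\begin{equation}\label{eq:Theta}
\Theta_t(x,Z)=\tilde\E e^{-\lambda\theta_Z}=\tilde\E\int_0^\infty\lambda e^{-\lambda s}\mathbf 1_{\{Z\le S_s\}}ds .
\end{equation}
Then $|\Theta|\le1$ and $\E\Theta_t=\Theta_0=e^{-Z\sqrt{\lambda/a}}$. Also $\E|1-\Theta|\lesssim\E\min(1,\theta_Z)\lesssim Z$.

We claim that for each $x$, $\Theta$ is the variational solution on the half-line of
\begin{equation}\label{eq:Thetaeq}
d\Theta=\eps^{-1}(a\partial_Z^2\Theta-\lambda\Theta)dt-\frac\mu\eps\sum_i\sigma_i\partial_Z\Theta\,dW^i,\qquad\Theta|_{Z=0}=1 .
\end{equation}
Since $\nu>0$, this equation is coercive. It has a solution $\hat\Theta$ starting from $\Theta_0$, with $\hat\Theta-\Theta_0$ bounded in $L^2(\Omega\times[0,T];H_0^1(\R_+))$ uniformly in $x$. We never use the size of this bound. Let $f$ be a deterministic step function with finitely many nonzero components, and let $\mathfrak e=\exp(\int_0^Tf\cdot dW-\frac12\int_0^T|f|^2)$. Then $y=\E[\mathfrak e\hat\Theta]$ solves
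\[
\eps\partial_ty=a\partial_Z^2y-\mu(\sigma\cdot f_t)\partial_Zy-\lambda y,\qquad y|_{Z=0}=1,\quad y|_{t=0}=\Theta_0 .
\]
By Girsanov's theorem and the classical Feynman-Kac formula for the path $Z-X_s$, we get $y=\E[\mathfrak e\Theta]$. The variables $\mathfrak e$ are total among square-integrable functionals of $W$, so $\hat\Theta=\Theta$.

\emph{Step 2: regularisation.} Choose smooth functions as follows. The function $\ell_0$ is nondecreasing on $(0,\infty)$, equal to $Z^{5/4}$ for $Z\le\frac12$ and to $1$ for $Z\ge1$. The function $\Phi$ is nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. The cutoff $\zeta_0$ takes values in $[0,1]$, and equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Set
\[
\ell=\gamma^4\ell_0,\qquad\mathcal Mf(Z)=\int\Phi'(y)f(Z+y\ell(Z))\,dy,\qquad\zeta=e^{-Z\sqrt{\gamma/a}}\zeta_0(\gamma Z),\qquad\mathcal N=\zeta\mathcal M .
\]
Write $\mathcal N_1=[\partial_Z,\mathcal N]$ and $\mathcal N_2=[\partial_Z,\mathcal N_1]$, and define $\mathcal M_1,\mathcal M_2$ in the same way. Put
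\[
b=-\mathcal N\Theta,\qquad p=-\eps^{-1}\mathcal N_1\Theta,\qquad q=-\eps^{-2}(\mathcal N_2-\gamma a^{-1}\mathcal N)\Theta .
\]
We have $\mathcal N\partial_Z=\partial_Z\mathcal N-\mathcal N_1$ and $\mathcal N\partial_Z^2=\partial_Z^2\mathcal N-2\partial_Z\mathcal N_1+\mathcal N_2$. Applying $\mathcal N$ to \eqref{eq:Thetaeq} therefore gives \eqref{eq:b} at interior points. The maps $Z\mapsto Z+y\ell(Z)$, $|y|\le1$, are uniformly bi-Lipschitz and fix $0$. So $\mathcal M$ is bounded on $H^1(\R_+)$ and preserves the trace. With (a), (b) and (d), this gives the stated integrability. Then \eqref{eq:b} holds in $H^{-1}$ by density and Hardy's inequality.

\emph{Step 3: vertical estimates.} For $S\ge0$,
\[
\mathcal M\mathbf 1_{\{\cdot\le S\}}=\Phi\Big(\frac{S-Z}{\ell(Z)}\Big),\qquad\mathcal M_j\mathbf 1_{\{\cdot\le S\}}=(\partial_Z+\partial_S)^j\,\Phi\Big(\frac{S-Z}{\ell(Z)}\Big).
\]
The operator $\partial_Z+\partial_S$ acts only through $\ell$. Hence the last expression vanishes for $Z\ge1$ and is $O(Z^{-j})\mathbf 1_{\{|S-Z|\le\ell(Z)\}}$. Define
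\[
\rho(x,Z)=\tilde\E\int_0^\infty e^{-\gamma s}\mathbf 1_{\{|S_s-Z|\le\ell(Z)\}}ds .
\]
As $S_s$ has density $O(s^{-1/2})$,
\begin{equation}\label{eq:rho}
\rho\le\gamma^{-1},\qquad\E\rho\lesssim\gamma^{-1}\ell(Z),\qquad\int_{R/2}^R\rho\,dZ\lesssim\gamma^{-1}\ell(R)\quad\text{almost surely}.
\end{equation}
For $Z\le1/2\gamma$ we have the exact cancellation $\partial_Z^2\zeta=\gamma a^{-1}\zeta$. It follows that
\begin{gather*}
\eps|p|\lesssim\gamma^{1/2}e^{-c\sqrt\gamma Z}+Z^{-1}\rho\,\mathbf 1_{\{Z\le1\}},\qquad|\partial_Zb|\lesssim1+\rho/\ell,\\
\eps^2|q|\lesssim Z^{-2}\rho\,\mathbf 1_{\{Z\le1\}}+e^{-c/\sqrt\gamma}\mathbf 1_{\{Z>1\}} .
\end{gather*}
By \eqref{eq:rho}, $\E\rho^2\lesssim\gamma^2Z^{5/4}$ for $Z\le1$, and $\int_{R/2}^R\rho^2\lesssim\gamma^2R^{5/4}$ for $R\le1$. These bounds give (b) and the estimate on $p$. The rest of (a) follows from $|1+b|\le|1-\zeta|+\mathcal M|1-\Theta|$.

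Also by \eqref{eq:rho}, $\E|\partial_Zb|^{9/2}\lsg\ell_0^{-7/2}$. Minkowski's inequality gives
\[
\|\mathcal Z^2\|_{L^{9/4}(\Omega)}\lsg\int_0^{1/\gamma}Z\,\ell_0(Z)^{-14/9}dZ .
\]
The integrand equals $Z^{-17/18}$ near zero, which proves (c).

\emph{Step 4: horizontal estimates.} The function $S_s$ is Lipschitz in $x$. Differentiating and using Cauchy-Schwarz,
\begin{equation}\label{eq:gradb}
|\nabla^hb|^2\lsg1+\ell^{-2}\,\tilde\E\int_0^\infty e^{-\gamma s}|\nabla S_s|^2\mathbf 1_{\{|S_s-Z|\le\ell\}}ds .
\end{equation}
For almost every $(x,\omega)$ we have $\nabla S_s=(\nabla X)_{s^*}$. At fixed $x$, the Brownian motion $\nabla X$ is a bounded multiple of $X$ plus an independent Brownian motion of bounded variance. So the conditional mean of $|\nabla S_s|^2$, given the path $X(x)$, is $O(S_s^2+s^*)$. By \eqref{eq:argmax},
\begin{equation}\label{eq:gradS}
\E\big[|\nabla S_s|^2;\ S_s\in dm\big]\lesssim m\,dm\int_0^s\frac{d\varsigma}{\sqrt{\varsigma(s-\varsigma)}}=\pi m\,dm .
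\end{equation}
Hence $\E|\nabla^hb|^2\lsg1+Z/\ell_0(Z)$, which is the first part of (d).

For the second part, let $G_{s,R}=\int_{\T^2}|\nabla S_s|^2\mathbf 1_{\{S_s<R\}}dx$ and $\mathfrak m_s=\max_{s'\le s}\|\Delta X_{s'}\|_{L^\infty}$. By \eqref{eq:xi} and Sobolev embedding, $\|\mathfrak m_s\|_{L^4(\Omega)}\lesssim\sqrt s$. As a maximum of smooth functions, $S_s$ satisfies $\Delta S_s\ge-\mathfrak m_s$ in the sense of measures. This measure has total mass zero, so its positive part has mass at most $\mathfrak m_s$. Since $S_s\ge0$,
\[
G_{s,R}=\int_{\T^2}(R-S_s)_+\,d(\Delta S_s)\le R\,\mathfrak m_s .
\]
By \eqref{eq:gradS}, $\E G_{s,R}\lesssim R^2$. Interpolating between $L^1(\Omega)$ and $L^4(\Omega)$ gives $\|G_{s,R}\|_{L^2(\Omega)}\lesssim R^{4/3}s^{1/3}$. Now integrate \eqref{eq:gradb}, using $\int\ell^{-2}\mathbf 1_{\{|S-Z|\le\ell\}}dZ\lesssim\mathbf 1_{\{S>0\}}/\ell(S)$. Splitting the values of $S_s$ dyadically, we find
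\[
\eps^{-1}\big\|\,\|b\|_1^2\,\big\|_{L^2(\Omega)}\lsg1+\sum_{R\le4/\gamma\text{ dyadic}}\frac{R^{4/3}}{\ell_0(R)}\lsg1,
\]
because $\frac43>\frac54$.

\emph{Step 5: the flux.} We have $|F^-|\le\int\zeta\,dZ\lesssim\gamma^{-1/2}$ and $\bar F=\int\zeta\,\mathcal M\Theta_0\,dZ$. The function $\Theta_0$ and its derivative decay exponentially, and $|1-\zeta|\lesssim\sqrt\gamma Z$. So $\bar F=\sqrt{a/\lambda}+O(\gamma^{1/2})=\sqrt a\,e^{-\ii\pi/4}+O(\gamma^{1/2})$.

Let $t'<t$ and insert the factor $\mathbf 1_{\{\eps\theta_Z\le t-t'\}}$ in the first expectation in \eqref{eq:Theta}. This changes $F^-_t$ by $O(\gamma^{-1/2}e^{-\gamma(t-t')/\eps})$ and makes it independent of $F^-_{t'}$. The covariance bound follows.
\end{proof}

\section{The Main Result}

Subsection \ref{sec:statement} states the theorem, and Subsection \ref{sec:solutions} provides the solutions that appear in it. Subsection \ref{sec:hardy} proves the Hardy inequality. The proof is completed in Subsection \ref{sec:proof}.

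\subsection{Definitions and Statement of the Main Result}\label{sec:statement}

\begin{definition}
A martingale weak solution of \eqref{eq:u} with datum $u_0\in H$ is a pair $(u,W)$ on a filtered probability space with the following properties. The process $W=(W^i)$ is a family of independent Brownian motions. The process $u$ is progressively measurable, with paths in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and starts from $u_0$. For every $\phi\in V$,
\begin{equation}\label{eq:weak}
\begin{aligned}
d\inner u\phi={}&-\Big[\inner{(u\cdot\nabla)u}\phi+\eta\inner{\nabla^hu}{\nabla^h\phi}+\nu\inner{\partial_zu}{\partial_z\phi}+\eps^{-1}\inner{e_3\wedge u}\phi\Big]dt\\
&+\tfrac12\sum_i\inner{\GG_iu}{\GG_i^*\phi}dt-\sum_i\inner{\GG_iu}\phi dW^i .
\end{aligned}
\end{equation}
\end{definition}

This is the It\^o form of \eqref{eq:u}. The inner projector has been dropped from the corrector because $\GG_i^*\phi\in H$.

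\begin{definition}
Let $J_n$ be the projection onto horizontal frequencies $|k|\le n$. Let $u^n$ solve \eqref{eq:weak} with $(J_nu\cdot\nabla)u$ in place of $(u\cdot\nabla)u$. A Leray martingale solution is a martingale weak solution whose law is a limit point, as $n\to\infty$, of the laws of $(u^n,W)$ on $L^2(0,T;H)\times C([0,T];\R^{\mathbb N})$.
\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $c_*>0$ with the following property. Assume \eqref{eq:xi}, and let $(\eps,\mu,\nu,\eta)$ run through a sequence of positive parameters with $\eps\to0$ that satisfies \eqref{eq:scaling}. Let $u_0^\eps\in H$ be deterministic and converge in $L^2$ to $w_0\in H_h$. If $\bar\eta=0$, assume that $w_0$ is smooth.

Then Leray martingale solutions $(u^\eps,W)$ of \eqref{eq:u} exist. For any choice of them, let $w$ be the solution of \eqref{eq:w} with datum $w_0$, driven by the same $W$. Then:
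\begin{enumerate}
\item $\E\|u^\eps-w\|^2_{L^\infty(0,T;L^2)}\longrightarrow0$;
\item for every $t\in[0,T]$,
\[
\nu\,\E\int_0^t\|\partial_zu^\eps_s\|^2ds\longrightarrow\E\int_0^t\!\!\int_{\T^2}\sqrt{2\beta+\kappa|\sigma|^2}\,|w_s|^2\,dx\,ds .
\]
\end{enumerate}
\end{theorem}

In the following special case, both viscosities and the entire noise tend to zero. It applies, for example, to $\sigma_1=\cos2\pi x_1$ and $\sigma_2=\sin2\pi x_1$.

\begin{corollary}
In Theorem \ref{thm:main}, suppose that $\xi_i^h=0$, $|\sigma|\equiv1$, $\nu=o(\eps)$ and $\eta\to0$. Then $w$ solves the deterministic damped Euler equation $\partial_tw+\PP(w\cdot\nabla)w+\sqrt\kappa\,w=0$, and
\[
2\nu\,\E\int_0^t\|\partial_zu^\eps_s\|^2ds\longrightarrow\big(1-e^{-2\sqrt\kappa\,t}\big)\|w_0\|^2 .
\]
\end{corollary}

\begin{proof}
Since $\PP(e_3\wedge w)=0$, \eqref{eq:w} takes the stated form. Hence $\|w_t\|=e^{-\sqrt\kappa t}\|w_0\|$.
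\end{proof}

\subsection{Selection of Solutions}\label{sec:solutions}

We have $\|J_nu\otimes v\|\le C_n\|u\|_{L^4_zL^2_x}\|v\|_{L^4_zL^2_x}\le C_n\|u\|_{H^{1/2}}\|v\|_{H^{1/2}}$. By Lemmas \ref{lem:AV} and \ref{lem:noise}, $u^n$ exists, is unique, and satisfies
\begin{equation}\label{eq:energy}
d\|u^n\|^2+2\big(\eta\|\nabla^hu^n\|^2+\nu\|\partial_zu^n\|^2\big)dt=\mathcal Q(u^n)dt-\sum_i\inner{\Sigma_iu^n}{u^n}dW^i .
\end{equation}
Write
\[
[y]^2=\|y\|_{L^\infty(0,T;L^2)}^2+\int_0^T\big(\eta\|\nabla^hy\|^2+\nu\|\partial_zy\|^2\big)dt .
\]
The Burkholder-Davis-Gundy and Gr\"onwall inequalities give, uniformly in $n$ and in the parameters,
\begin{equation}\label{eq:apriori}
\E[u^n]^4\lesssim1 .
\end{equation}
For fixed parameters, the compactness method of \cite{FG} now applies. The bound \eqref{eq:apriori} and the equation give a fractional time derivative in the dual of $V\cap H^3$, and hence tightness in $L^2(0,T;H)$. Along a Skorokhod representation, $J_nu^n\otimes u^n\to u\otimes u$ in $L^1$, and all other terms of \eqref{eq:weak} are linear. So Leray martingale solutions exist. They inherit \eqref{eq:apriori} by lower semicontinuity.

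\begin{lemma}\label{lem:limit}
If $\bar\eta>0$, then \eqref{eq:w} has a unique solution in $C([0,T];H_h)\cap L^2(0,T;H^1)$ for each $w_0\in H_h$, and it depends continuously in probability on $w_0$. If $\bar\eta\ge0$ and $w_0$ is smooth, there is a unique solution with paths in $C([0,T];H^m)$ for all $m$. In both cases $\sup_t\|w\|^2+\bar\eta\int_0^T\|\nabla w\|^2$ has a second moment bounded in terms of $\|w_0\|$.
\end{lemma}

\begin{proof}
The first statement is Lemma \ref{lem:AV}, and the moment bound is proved like \eqref{eq:apriori}.

For smoothness, let $\varphi_t$ be the stochastic flow of $\sum_i\xi_i^h\circ dW^i$. It consists of smooth area-preserving diffeomorphisms \cite{Kun}. Let $\Delta_t$ be the pull-back of $\Delta_h$ by $\varphi_t$. By the It\^o-Wentzell formula, \eqref{eq:w} is equivalent for smooth solutions to the following equation for $\varpi=(\curl w)\circ\varphi_t$:
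\[
\partial_t\varpi+\nabla^\perp\Delta_t^{-1}\varpi\cdot\nabla\varpi=\bar\eta\Delta_t\varpi-\alpha_t\varpi-\alpha_t'\cdot\nabla\Delta_t^{-1}\varpi .
\]
Its coefficients are adapted, continuous in $t$ and smooth in $x$. The classical 2D argument \cite[Chapter 3]{MB} applies path by path. Indeed, $\|\nabla\Delta_t^{-1}\varpi\|_{L^\infty}\le C(\omega)\|\varpi\|_{L^\infty}$, so the maximum principle bounds $\|\varpi\|_{L^\infty}$ on $[0,T]$. The logarithmic estimate for the velocity gradient then bounds every $H^m$ norm. Adaptedness follows from uniqueness.
\end{proof}

\subsection{An A Priori Estimate Near the Plates}\label{sec:hardy}

Put $e_r(u)=r^{-1}\|u\|^2_{L^2(\OO_r)}$ and $\Psi(e)=e/\sqrt{1+e}$. If the vertical viscosity were of order $\eps$, the energy inequality would give $\E\int e_r(u)\,dt\lesssim r/\eps$. The noise provides a substitute that is uniform in $\nu$.

\begin{proposition}\label{prop:hardy}
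For all $n$ and all $0<r\le\frac14$,
\[
\E\int_0^T\Psi(e_r(u^n))\,dt\lesssim\frac1\eta\,\frac r\eps\Big(r^{-\delta}+\Big(\frac r\eps\Big)^3\Big).
\]
\end{proposition}

\begin{proof}
Write $u=u^n$ and use the notation of Lemma \ref{lem:g}. Put $\mathcal Yu=u-\mathcal Xu=\psi u+\chi g$, and
\[
E=\inner u{\mathcal Yu}=A^2+\|\sqrt\chi g\|^2\asymp A^2,\qquad\Gamma=\frac{\mu^2}{r^2}\int_\OO\psi|\sigma|^2|u|^2\asymp\frac{\eps A^2}{r^2}.
\]
By \eqref{eq:g1} and $\int\psi\,dz\lesssim r$,
\begin{equation}\label{eq:low}
\frac\mu rA^2+\frac{\mu^2}r\|g\|^2_{L^\infty_zL^2_x}+\frac{\mu^2}{r^2}\int_\OO\psi|g|^2\lesssim\sqrt\Gamma\,\|u\|_1 .
\end{equation}
The operator $\mathcal Y$ is symmetric on $H$ and bounded on $V$. So It\^o's formula applies to $E$, with $\mathcal Yu$ as test function. We bound the drift $\dot E$ from below and the diffusion coefficients $E_i$ from above.

\emph{The It\^o terms.} These equal $\mathcal Q(u)-\mathcal I$, where
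\[
\mathcal I=\sum_i\big(\inner{\GG_iu}{\GG_i^*\mathcal Xu}+\inner{\PP\GG_iu}{\mathcal X\PP\GG_iu}\big).
\]
Let $\tilde u=u-g\in H^1$. By Lemma \ref{lem:noise}, we may replace $\GG_iu$ by $\GG_i\tilde u$ in the first term. By the same lemma and \eqref{eq:inf}, the second term is at most $\int\chi|\GG_i\tilde u|^2$. Since $\GG_i^*(\chi\tilde u)=\chi\GG_i^*\tilde u+\mu\sigma_i\psi'\tilde u$, we obtain
\[
\mathcal I\le\sum_i\inner{\GG_i\tilde u}{(\chi\Sigma_i+\mu\sigma_i\psi')\tilde u}.
\]
Apply \eqref{eq:ibp}, noting that $\chi=0$ and $\tilde u=-g$ on $\partial\OO$:
\[
\mathcal I\le-\frac{\mu^2}{2r^2}\int_\OO\psi|\sigma|^2|\tilde u|^2+C\Big(\|u\|^2+\frac\mu rA^2+\frac{\mu^2}r\|g\|^2_{L^\infty_zL^2_x}\Big).
\]
By \eqref{eq:low} and Young's inequality, $\mathcal Q(u)-\mathcal I\ge\frac{15}{32}\Gamma-C\|u\|_1^2$.

\emph{Viscosity and rotation.} We have $\|\nabla^h\mathcal Yu\|\le\|\nabla^hu\|$, and $\|\partial_z\mathcal Yu\|\lesssim\|\partial_zu\|$ by \eqref{eq:g2}. The viscous terms are therefore $O(\|u\|_1^2+\nu\|\partial_zu\|^2)$. Since $\inner{e_3\wedge u}{\psi u}=0$, \eqref{eq:gk} gives
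\[
\frac2\eps|\inner{e_3\wedge u}{\mathcal Yu}|\le\frac{C\sqrt r}\eps A\|u\|_1\le\frac\Gamma{32}+C\Big(\frac r\eps\Big)^3\|u\|_1^2 .
\]

\emph{Convection.} Let $\bar u=J_nu$. First, $\inner{(\bar u\cdot\nabla)u}{\psi u}=-\frac12\int\bar u^3\psi'|u|^2$. Next, use $\partial_zg=\nabla g^3$ and $\nabla\cdot u=0$. Two integrations by parts give
\[
\inner{\bar u^3\partial_zu}{\chi g}=-\int_\OO\partial_z(\chi\bar u^3)\,u\cdot g+\int_\OO g^3\,u\cdot\nabla(\chi\bar u^3).
\]
Hence
\[
|\inner{(\bar u\cdot\nabla)u}{\mathcal Yu}|\lesssim\int_\OO\big(|\bar u||\nabla^hu|+|u||\nabla\bar u^3|\big)|\chi g|+\int_\OO|\psi'||\bar u^3|\big(|u|^2+|g|^2\big).
\]
For the first integral use $H^1_x\subset L_x^{2/\delta}$, $H^\delta_x\subset L_x^{2/(1-\delta)}$, \eqref{eq:elem} and \eqref{eq:g2}. It is $O(r^{-1/2-\delta}A\|u\|_1^2)$. For the second, $|\psi'|\,\|\bar u^3(z)\|_{L^2_x}\lesssim r^{-1/2}\sqrt\psi\,\|u\|_1$. By Ladyzhenskaya's inequality at each height and \eqref{eq:g1}, it is $O(r^{-1/2}A\|u\|_1^2)$. Altogether,
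\begin{equation}\label{eq:drift}
\dot E\ge\tfrac7{16}\Gamma-C\Big(1+\Big(\frac r\eps\Big)^3+r^{-1/2-\delta}A\Big)\|u\|_1^2-C\nu\|\partial_zu\|^2 .
\end{equation}

\emph{The martingale.} We have
\[
E_i=-2\inner{\GG_iu}{\mathcal Yu}=\mu\int_\OO\sigma_i\psi'|u|^2-2\inner{L_iu}{\mathcal Yu}+2\mu\inner{\sigma_iu}{\chi\partial_zg}+2\mu\inner{\sigma_iu}{\chi'g}.
\]
By Cauchy-Schwarz, the first term has $\ell^2$ norm at most $A\sqrt\Gamma$. The second is $O(c_iA\|u\|_1)$. So is the third, by the second bound in \eqref{eq:gk} with the factor $|k|$ placed on $\sigma_iu$. By \eqref{eq:low}, the fourth is $O(c_iA\Gamma^{1/4}\|u\|_1^{1/2})$. Thus
\begin{equation}\label{eq:qv}
\sum_iE_i^2\le A^2\big(\tfrac54\Gamma+C\|u\|_1^2\big).
\end{equation}

\emph{Conclusion.} Let $\Upsilon(E)=\sqrt{r(r+E)}$. Then $\Upsilon'\le\frac12\min(1,\sqrt r/A)$ and $\Upsilon''=-\Upsilon'/(2(r+E))$. By \eqref{eq:drift}, \eqref{eq:qv} and $A^2\le E$, the drift of $\Upsilon(E)$ is
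\[
\Upsilon'\Big(\dot E-\frac{\sum_iE_i^2}{4(r+E)}\Big)\ge\tfrac18\Upsilon'\Gamma-C\Big(r^{-\delta}+\Big(\frac r\eps\Big)^3\Big)\|u\|_1^2-C\nu\|\partial_zu\|^2 .
\]
Integrate in time, take expectations and use \eqref{eq:apriori}. The result follows because $\Upsilon'\Gamma\asymp(\eps/r)\Psi(A^2/r)$ and $e_r(u)\lesssim A^2/r$.
\end{proof}

\subsection{Proof of the Main Result}\label{sec:proof}

We first compare $u=u^n$ with an arbitrary smooth solution $w$ of \eqref{eq:w} with deterministic datum. Define
\[
\BB=bw,\qquad U=w+\BB+\CC\BB=w+\PP\BB+\RR\BB,\qquad v=u-U .
\]
The first expression for $U$ lies in $H^1_0$ and the second in $H$. So $U$ and $v$ take values in $V$. For large $M$ let
\[
\tau=T\wedge\inf\{t:\|u_t\|+\|w_t\|_{H^3}\ge M\}.
\]
Call a process $f$ \emph{negligible} if $\E\sup_{t\le\tau}|\int_0^tf|\to0$ as $\eps\to0$, uniformly in $n\ge1/\eps$, for fixed $M$ and $w$.

\begin{proposition}\label{prop:rel}
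Let $\Xi=1+\min(\|\nabla w\|_{L^\infty},\eta^{-1}\|w\|_{H^1}^2)$. There are a constant $C_0$ independent of $M$ and $w$, a local martingale $m$ and a negligible process $f$ such that, on $[0,\tau]$,
\[
d\|v\|^2+\big(\eta\|\nabla^hv\|^2+\nu\|\partial_zv\|^2\big)dt\le\big(C_0\,\Xi\|v\|^2+f\big)dt+dm .
\]
\end{proposition}

\begin{proof}
We work on $[0,\tau]$, and constants other than $C_0$ may depend on $M$. Thus $\|v\|$, $\|w\|_{W^{1,\infty}}$ and $\|\dot w\|_{H^1}$ are bounded, and $w_i=-\PP\GG_iw$ satisfies $\|w_i\|_{L^\infty}\lesssim c_i$. By Lemma \ref{lem:R},
\begin{equation}\label{eq:Uw}
\|U-w\|\lesssim\|b\|\lesssim(\eps/\gamma)^{1/2},\qquad\|U-w\|_1+\|\CC\BB\|_{H^1}+\|\RR\BB\|_{H^1}\lesssim\|b\|_1 .
\end{equation}
By \eqref{eq:consts}, the three quantities
\begin{equation}\label{eq:rates}
\eta^{-1}\gamma^{1/4},\qquad\eta^{-1}\gamma\eps^{-\delta},\qquad\eta^{-1}\gamma^{-C}\eps^{1/90}
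\end{equation}
tend to zero.

\emph{Step 1: a list of negligible quantities.} Put
\[
D=1+\|u\|_1^2+\|v\|_1^2,\qquad\mathcal E=\|b\|_1+\sqrt\eps\|p\|,\qquad\mathcal V=\|Z^{-2/3}u\|_{L^2(\Lambda)}+\|Z^{-2/3}v\|_{L^2(\Lambda)} .
\]
By \eqref{eq:apriori} and Proposition \ref{prop:layer}, $\E\int_0^\tau D\lesssim\eta^{-1}$ and $\E\int_0^\tau\mathcal E^2\lesssim\gamma^{1/2}$.

Part (a) of that proposition and $e_r(\CC\BB)\le r\|\CC\BB\|_{H^1}^2$ give $\E\int_0^\tau e_r(U)\lesssim r/\eps$. The function $\Psi$ is increasing and subadditive. So Proposition \ref{prop:hardy} also holds for $v$ on $[0,\tau]$.

Since $e_r\lesssim1/r$, we have $re_r\lesssim\sqrt r\,\Psi(e_r)$ for both $u$ and $v$. Summing over $r=\eps R$, with $R\le2/\gamma$ dyadic,
\[
\E\int_0^\tau\mathcal V^2\lesssim\eta^{-1}\eps^{1/2}\sum_RR^{1/6}\big((\eps R)^{-\delta}+R^3\big)\lsg\eta^{-1}\eps^{2/5}.
\]
We claim that the following are negligible:
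\begin{gather}
\mathcal E^2+\mathcal E\sqrt D,\qquad\gamma^{-C}\Big(\|b\|_1D^{3/4}+(\sqrt\eps+\mathcal V)\sqrt D+\mathcal V\mathcal Z+\|v\|_{L^2(\Lambda)}^{1/2}\mathcal ZD^{3/4}\Big),\label{eq:N1}\\
\eps\int_0^1d^{-3/2}\|b(z)\|_{H^1_x}\|v\|_{L^2(\OO_{d(z)})}dz,\label{eq:N2}\\
\eps\int_\OO|q||v|,\qquad\sqrt D\int_0^1\sqrt d\,\big(\eps\|q(z)\|_{L^2_x}+\eps^{-1}\|b(z)\|_{L^2_x}\big)dz .\label{eq:N3}
\end{gather}
For \eqref{eq:N1}, use H\"older's inequality in $(t,\omega)$ and \eqref{eq:rates}. The exponents for the last product are $36,\frac92,\frac43$. Since $\|v\|$ is bounded, the $L^{36}$ norm of $\|v\|_{L^2(\Lambda)}^{1/2}$ is $\lsg\eta^{-1/36}\eps^{1/90}$.

At each plate, \eqref{eq:N2} is at most $\sqrt\eps\,\mathcal V\int_0^{1/\gamma}Z^{-5/6}\|b\|_{H^1_x}dZ$. By (d), this integral has $L^2(\Omega)$ norm $\lsg\int_0^{1/\gamma}Z^{-23/24}dZ\lsg1$.

The first quantity in \eqref{eq:N3} is at most $C\eps+\sum_{R\le1}q_R\,e_{\eps R}(v)^{1/2}$, with $R$ dyadic. Now $\sqrt e\lesssim\Psi(e)^{1/2}+\Psi(e)$. We pair the first term with the mean square bound in (b), and the second with the almost sure bound:
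\[
\E\int_0^\tau q_R\,e_{\eps R}(v)^{1/2}\lesssim\eta^{-1}(\eps R)^{-\delta}\big(\gamma R^{-3/8}R^{1/2}+\gamma R^{-7/8}R\big).
\]
The sum over $R$ is $O(\eta^{-1}\gamma\eps^{-\delta})$. The integral in the second quantity is $\lsg\sqrt\eps\,(1+\sum_R\sqrt R\,q_R)$, which has $L^2(\Omega)$ norm $\lsg\sqrt\eps$. The claim is proved.

\emph{Step 2: the energy balance.} By \eqref{eq:b} and the product rule,
\begin{equation}\label{eq:dB}
\BB_i=-\mu\sigma_i\partial_z\BB+\rho_i,\qquad\dot\BB=\eps a\,\partial_z^2\BB+\eps aqw-\frac{\ii\BB}\eps+\partial_z\rho'+\rho'',
\end{equation}
where
\[
\rho_i=\mu\sigma_ipw+bw_i,\qquad\rho'=-2\nu pw-\mu\sum_i\sigma_i\rho_i,\qquad\rho''=b\dot w+\mu\sum_i\sigma_ipw_i .
\]
These satisfy $\|\rho_i\|\lesssim c_i\mathcal E$ and $\|\rho'\|+\|\rho''\|\lesssim\mathcal E$. The drift $\dot\BB$ takes values in $H^{-1}$. For $\phi\in V$ we have $\inner{U-w}\phi=\inner\BB{\phi+\RR^*\phi}$, and $\RR^*\phi\in H^1_0$. So $U$ is an It\^o process in $V^*$, and It\^o's formula applies to $\|v\|^2$.

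Let $y=\BB+\RR\BB$, so that $u=v+w+y-\PP^\perp\BB$. Put $r_i=\GG_iy+y_i$. By Lemma \ref{lem:noise}, the curl-free field $\PP^\perp\BB$ drops out of both the It\^o corrector and the quadratic variation. Their sum is
\[
\sum_i\Big(\inner{\GG_i(v+w+y)}{\GG_i^*v}+\|\PP(\GG_iv+r_i)\|^2\Big).
\]
Expand the square and use $\PP\GG_iv=\PP\Sigma_iv-\GG_i^*v$ in the cross term. The sum is then at most
\[
C_0\|v\|^2+\sum_i\Big(\inner{\GG_i^2w}v+2\|r_i\|^2-\inner{\GG_iy+2y_i}{\GG_i^*v}\Big).
\]
The terms $\inner{\GG_i^2w}v$ cancel against the corrector in $-2\inner{\dot w}v$. For any It\^o process $y$, define the linear expression
\[
\mathcal J[y]=-\sum_i\inner{\GG_iy+2y_i}{\GG_i^*v}-2\inner{\dot y}v .
\]
With $\bar u=J_nu$, the drift of $\|v\|^2$ is at most
\[
-2\eta\|\nabla^hv\|^2-2\nu\|\partial_zv\|^2+C_0\|v\|^2+I_1+\dots+I_5,
\]
where
\begin{align*}
I_1&=-2\inner{(\bar u\cdot\nabla)U-(w\cdot\nabla)w}v,\\
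I_2&=2(\eta-\bar\eta)\inner{\Delta_hw}v-2\eta\inner{\nabla^h(U-w)}{\nabla^hv}-2\nu\inner{\partial_z\CC\BB}{\partial_zv}+2\textstyle\sum_i\|r_i\|^2,\\
I_3&=\mathcal J[\BB]-2\nu\inner{\partial_z\BB}{\partial_zv}-2\eps^{-1}\inner{\ii\BB}v,\\
I_4&=\mathcal J[\RR\BB]-2\eps^{-1}\inner{e_3\wedge\RR\BB}v,\\
I_5&=2\eps^{-1}\inner{e_3\wedge\PP^\perp\BB}v+2\inner{Kw}v .
\end{align*}

\emph{Step 3: the terms $I_1$ and $I_2$.} The field in $I_1$ is
\[
(J_nv\cdot\nabla)w+((J_nU-w)\cdot\nabla)w+(\bar u\cdot\nabla)\CC\BB+(\bar u^h\cdot\nabla^h)\BB+\bar u^3\partial_z\BB .
\]
By either the trivial bound or \eqref{eq:elem}, the first term contributes at most $\eta\|\nabla^hv\|^2+C_0\Xi\|v\|^2$. The second contributes $O(\mathcal E+1/n)$. The third contributes $O(\|b\|_1D^{3/4})$, by \eqref{eq:tri}. In the fourth, integrate by parts in $x$ and use $|\BB|\lesssim\mathbf 1_\Lambda$. The result is $\lsg\mathcal V\sqrt D$. For the fifth, \eqref{eq:elem} gives
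\[
|\inner{\bar u^3\partial_z\BB}v|\lesssim\sqrt D\int_0^1\sqrt d\,\|\partial_zb\|_{L^4_x}\|v\|_{L^4_x}dz\lesssim\|v\|_{L^2(\Lambda)}^{1/2}\mathcal ZD^{3/4}.
\]
The last four contributions are negligible by \eqref{eq:N1}.

We have $(\RR\BB)_i=-\mu\RR\partial_z(\sigma_i\BB)+\RR\rho_i$, so $\|(\RR\BB)_i\|\lesssim c_i\mathcal E$ by \eqref{eq:R3}. Hence $r_i=L_i\BB+\rho_i+\GG_i\RR\BB+(\RR\BB)_i$ satisfies $\|r_i\|\lesssim c_i\mathcal E$. Therefore
\[
I_2\le\tfrac\nu2\|\partial_zv\|^2+C\big(|\eta-\bar\eta|+\mathcal E^2+\mathcal E\sqrt D\big).
\]

\emph{Step 4: the term $I_3$.} Insert \eqref{eq:dB}, together with
\[
\GG_i\BB+2\BB_i=-\mu\sigma_i\partial_z\BB+L_i\BB+2\rho_i,\qquad\GG_i^*v=-\mu\sigma_i\partial_zv+L_i^*v .
\]
The coefficient of $\partial_z\BB\cdot\partial_zv$ is $-\mu^2|\sigma|^2+2\eps a-2\nu=0$. The terms $\eps^{-1}\inner{\ii\BB}v$ cancel. The terms $2\mu\inner{\sigma_i\rho_i}{\partial_zv}$ cancel against the second part of $\rho'$. The mixed derivatives form a commutator:
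\[
\inner{\sigma_i\partial_z\BB}{L_i^*v}+\inner{L_i\BB}{\sigma_i\partial_zv}=\inner{(\xi_i^h\cdot\nabla\sigma_i)\partial_z\BB}v .
\]
This holds for $v\in C_c^\infty$, and hence for $v\in H^1_0$. What remains is
\[
I_3=-4\nu\inner{pw}{\partial_zv}-2\eps\inner{aqw}v-2\inner{\rho''}v+\sum_i\Big(\mu\inner{(\xi_i^h\cdot\nabla\sigma_i)\partial_z\BB}v-\inner{L_i\BB+2\rho_i}{L_i^*v}\Big).
\]
The only surviving vertical derivative of $v$ carries the factor $\nu$. That term is at most $\frac\nu2\|\partial_zv\|^2+C\mathcal E^2$. The term with $q$ is negligible by \eqref{eq:N3}. The commutator is $\lesssim\mathcal Z\|Z^{-1/2}v\|_{L^2(\Lambda)}\lsg\mathcal Z\mathcal V$. The rest is $O(\mathcal E\sqrt D)$.

\emph{Step 5: the term $I_4$.} In $\mathcal J[\RR\BB]$, the terms containing $L_i^*v$ are $O(\mathcal E\sqrt D)$. After integration by parts, those containing $\mu\sigma_i\partial_zv$ equal
\[
-\sum_i\big\langle\mu^2\sigma_i\partial_z^2\RR\BB-2\mu^2\partial_z\RR\partial_z(\sigma_i\BB)+\mu L_i\partial_z\RR\BB+2\mu\partial_z\RR\rho_i,\ \sigma_iv\big\rangle .
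\]
By \eqref{eq:R4}, the first two are bounded by a multiple of \eqref{eq:N2}. The last two are $O(\mathcal E\sqrt D)$, by \eqref{eq:R1} and \eqref{eq:R3}.

Next insert \eqref{eq:dB} in $\inner{\RR\dot\BB}v$. The term $\eps\partial_z^2(a\BB)$ is again controlled by \eqref{eq:R4} and \eqref{eq:N2}. The terms $\partial_z\rho'$ and $\rho''$ give $O(\mathcal E\sqrt D)$. The terms $\eps aqw$ and $\ii\BB/\eps$ are controlled by \eqref{eq:R2} and \eqref{eq:N3}. The same is true of the Coriolis term $2\eps^{-1}\inner{\RR\BB}{e_3\wedge v}$. So $I_4$ is negligible.

\emph{Step 6: the pumping term $I_5$.} Let $\Pi v=\PP^\perp(e_3\wedge v)$, and let $\pi^\pm v$ be its horizontal traces on the two plates. By \eqref{eq:R1}, $\|\Pi v\|_{H^1}\lesssim\|v\|_1$. We have $I_5=-2\eps^{-1}\inner\BB{\Pi v}+2\inner{Kw}v$. Replacing $\Pi v$ by its traces produces an error bounded by a multiple of \eqref{eq:N3}. It therefore suffices to show that $\mathcal T_t(w_t,v_t)$ is negligible, where
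\[
\mathcal T_t(w,v)=\sum_\pm\inner{F_t^\pm w}{\pi^\pm v}_{L^2(\T^2)}+\inner{Kw}v .
\]

Extend horizontal components evenly, and vertical components oddly, to $\T^2\times(\R/2\mathbb Z)$. Then $\PP$ becomes the periodic Leray projector onto mean-zero fields. Let $P_N$ be the truncation to frequencies $|(k,\pi j)|\le N:=\gamma^{-2}$. It commutes with $\PP$ and $\Pi$. The Coriolis operator $\mathcal L=\PP(e_3\wedge\cdot)$ is skew on $P_NH$, with eigenvalues $\pm\ii\pi j/|(k,\pi j)|$ \cite{CDGG}. So its kernel there is $P_NH_h$, and its other eigenvalues have modulus at least $1/N$.

The trace inequality gives $\|\pi^\pm(I-P_N)v\|_{L^2_x}\lesssim N^{-1/2}\|v\|_1$. By (e), it follows that $|\mathcal T_t(w,(I-P_N)v)|\lesssim\gamma^{1/2}\sqrt D$, which is negligible.

Let $(\phi_l)$ be an orthonormal basis of $P_NH$. Correct each element as in \cite{Kato}, setting $\tilde\phi_l=\phi_l-(\partial_z\mathcal A_l,-\divh\mathcal A_l)\in V$ with
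\[
\mathcal A_l=\eps\vartheta(z/\eps)\phi_l^h(x,0)-\eps\vartheta((1-z)/\eps)\phi_l^h(x,1).
\]
For $j\le2$, the field $\partial_z^j(\tilde\phi_l-\phi_l)$ and its horizontal derivatives up to order two have $L^2$ norm $\lsg\eps^{1/2-j}$. Define
\[
Y=\sum_l\big(\inner u{\tilde\phi_l}-\inner w{\phi_l}\big)\phi_l .
\]
Then $\|Y-P_Nv\|\lsg\sqrt\eps$. Test the equation for $u$ with $\tilde\phi_l$, move all derivatives onto the test function, and use \eqref{eq:tri} and $\mathcal Lw=0$. This gives
\[
\|\dot Y+\eps^{-1}\mathcal LY\|\lsg\eps^{-1/2}D,\qquad\sum_i\|Y_i\|^2\lsg1 .
\]

Divide $[0,T]$ into windows $[t_0,t_0+\Delta]$ of length $\Delta=\eps^{3/4}$. On each window, replace $w_t$ by $w_{t_0}$ and $P_Nv_t$ by $e^{-(t-t_0)\mathcal L/\eps}Y_{t_0}$. By Duhamel's formula and the It\^o isometry, the resulting error in $\mathcal T$ has $\E\int_0^\tau|\cdot|$ bounded by
\[
C\gamma^{-C}\big(\sqrt\eps+\eta^{-1}\eps^{-1/2}\Delta+\sqrt\Delta\big)\lsg\eta^{-1}\eps^{1/4}.
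\]
The last incomplete window before any given time contributes $\lsg\Delta$. On complete windows we split $F^\pm=\bar F+(F^\pm-\bar F)$.

The fluctuating part contributes, path by path, at most
\[
C\gamma^{-C}\sum_{\pm}\ \sum_{\ii\varsigma\in\operatorname{spec}(\mathcal L|_{P_NH})}\Big\|\int_{t_0}^{t_0+\Delta}e^{\ii\varsigma t/\eps}(F_t^\pm-\bar F)\,dt\Big\|_{L^2_x}.
\]
This bound involves neither $u$ nor $\tau$. By (e), its mean is $\lsg\sqrt{\eps\Delta}$. The sum over all windows is thus $\lsg\eps^{1/8}$.

In the remaining part the coefficients are constant in time. The component of $Y_{t_0}$ orthogonal to $\ker\mathcal L$ oscillates, and contributes $\lsg\eps$ per window. For the component $Y'\in H_h$ we have $\pi^\pm Y'=\ii Y'$. Its integrand is therefore $\inner{(K-2\ii\bar F)w_{t_0}}{Y'}$. Since $2\ii\sqrt a\,e^{-\ii\pi/4}=\sqrt{2a}\,(1+\ii)$, (e) shows that
\[
\|K-2\ii\bar F\|_{L^\infty}\lesssim\gamma^{1/2}+\|a-\bar a\|_{L^\infty}\longrightarrow0 .
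\]
So $I_5$ is negligible. Collecting Steps 2--6 proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence was shown in Subsection \ref{sec:solutions}. Choose smooth $w_0^j\to w_0$ in $H_h$, taking $w^j_0=w_0$ if $\bar\eta=0$. Let $w^j$, $U^j$ and $\Xi^j$ be the corresponding objects. By Lemma \ref{lem:limit}, the variables $\int_0^T\Xi^j$ are bounded in probability, uniformly in $j$ and small $\eps$. Here we use the second entry of the minimum when $\bar\eta>0$, and the first when $\bar\eta=0$.

Stop at $\tau$ or when $\int_0^t\Xi^j$ reaches $L$, whichever comes first. Apply Proposition \ref{prop:rel} and Lemma \ref{lem:gron}. For fixed $j$, \eqref{eq:apriori} shows that $\mathbb P(\tau<T)\to0$ as $M\to\infty$, uniformly in $\eps$ and $n$. Therefore
\[
\limsup_{\eps\to0}\sup_{n\ge1/\eps}\E\big(1\wedge[u^n-U^j]\big)\le C_L\|w_0-w_0^j\|+\limsup_{\eps\to0}\mathbb P\Big(\int_0^T\Xi^j\ge L\Big).
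\]
Letting $j\to\infty$ and then $L\to\infty$ shows that the left side tends to zero as $j\to\infty$. By a diagonal argument, \eqref{eq:Uw} and Lemma \ref{lem:limit}, we can choose $j=j(\eps)\to\infty$ so that $U^\eps:=U^{j(\eps)}$ satisfies
\begin{equation}\label{eq:final}
\sup_{n\ge1/\eps}\E\big(1\wedge[u^n-U^\eps]\big)\to0,\qquad\sup_t\|U^\eps-w\|^2+\int_0^T\|U^\eps-w\|_1^2\,dt\to0\ \text{ in probability}.
\end{equation}

The process $U^\eps$ is a measurable function of $W$ and does not depend on $n$. Along a subsequence that defines a Leray martingale solution, $(u^n,U^\eps)$ therefore converges in law to $(u^\eps,U^\eps)$. The functional $[\,\cdot\,]$ is lower semicontinuous on $L^2(0,T;H)$. Hence
\begin{equation}\label{eq:final2}
\E\big(1\wedge[u^\eps-U^\eps]\big)\to0 .
\end{equation}
With \eqref{eq:final}, this gives $u^\eps-w\to0$ in $L^\infty(0,T;L^2)$ in probability. The uniform fourth moments give item 1.

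For item 2, first consider $u^n$ with $n=\lceil1/\eps\rceil$. By \eqref{eq:final} and \eqref{eq:apriori}, $u^n-w\to0$ in $L^2(\Omega;C([0,T];L^2))$, and $\sqrt\eta\,\nabla^hu^n-\sqrt{\bar\eta}\,\nabla^hw\to0$ in $L^2(\Omega\times[0,T]\times\OO)$. Let $\mathcal Q_0$ be the form $\mathcal Q$ at $\mu=0$. Taking expectations in \eqref{eq:energy},
\[
2\nu\,\E\int_0^t\|\partial_zu^n\|^2\longrightarrow\|w_0\|^2-\E\|w_t\|^2+\E\int_0^t\big(\mathcal Q_0(w)-2\bar\eta\|\nabla^hw\|^2\big)=2\,\E\int_0^t\inner{Kw}w .
\]
The last equality is the energy balance for \eqref{eq:w}. Also $\inner{Kw}w=\int\sqrt{2\bar a}\,|w|^2$, so item 2 holds for $u^n$.

Finally, put $\mathcal D(y)=(\nu\int_0^t\|\partial_zy\|^2)^{1/2}$. By \eqref{eq:final} and \eqref{eq:final2}, both $\mathcal D(u^n)$ and $\mathcal D(u^\eps)$ differ from $\mathcal D(U^\eps)$ by quantities that tend to zero in probability. The law of $\mathcal D(U^\eps)$ is the same on both probability spaces. So $\E(\mathcal D(u^n)\wedge L)^2-\E(\mathcal D(u^\eps)\wedge L)^2\to0$ for each $L$. The fourth moment bound removes the truncation, and item 2 follows.
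\end{proof}

We close with the limits of the argument. The horizontal viscosity is needed to control the cubic flux in Proposition \ref{prop:hardy}, and we have not optimised $c_*$. The isotropic case $\eta=\nu$ is not covered. Neither are ill-prepared data, nor noise tangent to the plates.

\end{document}
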